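\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{On the Number of Transitive Interior Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knuth's interior triple systems on $n$ points number $2^{\Theta(n^3)}$,
while his CC systems number $2^{\Theta(n^2)}$. We determine the growth
exponent of the intermediate class in which containment in triangles is
transitive: its size is $2^{n^{2+o(1)}}$, and in fact at most $n^{7n^2}$.
The main step shows that the largest number of one-point extensions of
such a system is $n^{\Theta(n)}$.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set. A {\em triple system} on $V$ is a function $\chi$
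from ordered triples of distinct elements of $V$ to $\{+1,-1\}$ that changes
sign when two arguments are exchanged. We write $pqr$ for the statement
$\chi(p,q,r)=+1$. The model is a planar point set in general position, where
$pqr$ says that $p,q,r$ are in counterclockwise order. Accordingly, for
distinct $p,q,r,t$ we write
\[
t\in\Delta pqr \quad\mbox{if}\quad pqt,\ qrt\ \mbox{and}\ rpt .
\]
This condition is invariant under cyclic permutation of $p,q,r$.

Following Knuth \cite[Section 3]{Knuth}, we call $\chi$ an
{\em interior triple system} if
\begin{equation}\label{I}
t\in \Delta pqr\ \Rightarrow\ pqr .
\end{equation}
An interior triple system is {\em transitive} if, in addition,
\begin{equation}\label{T}
s\in\Delta pqr\ \mbox{ and }\ t\in\Delta pqs\ \Rightarrow\ t\in\Delta pqr .
\end{equation}
(In \cite{ADKP} this is called interior transitivity.) We shorten
``transitive interior triple system'' to ``transitive system,'' and write
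$f(n)$ for the number of transitive systems on $n$ labelled points.

The neighbouring classes have known growth rates. Planar point sets give
$2^{\Theta(n\log n)}$ systems \cite{GP}. The {\em CC systems}, which
correspond to arrangements of pseudolines and are all transitive, number
$2^{\Theta(n^2)}$ \cite{Knuth}. For all interior triple systems, Knuth gave a
lower bound $2^{\Omega(n^2\log n)}$ (see the account of \'Agoston,
Dam\'asdi, Keszegh and P\'alv\"olgyi \cite{ADKP}). Bergold, Felsner,
Scheucher, Schr\"oder and Steiner \cite{BFSSS}, who call these systems
generalized signotopes, showed that the truth is $2^{\Theta(n^3)}$. Thus
\begin{equation}\label{old}
2^{\Omega(n^2)}\le f(n)\le 2^{O(n^3)},
\end{equation}
and we know of no earlier upper bound of smaller order. The question left by
(\ref{old}) is whether transitivity alone accounts for the drop from a cubic
to a quadratic exponent. Up to a logarithm, it does.

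\begin{thm}\label{main}
For every $n\ge 1$,
\[
n^{-n}\,2^{\binom n2}\le f(n)\le n^{7n^2}.
\]
In particular $f(n)=2^{n^{2+o(1)}}$.
\end{thm}

\noindent
The upper bound is the point of the theorem. It settles the exponent of $n$
in $\ln f(n)$ but not the exact order: a factor $\log n$ separates the two
bounds proved here. (Knuth's bound $2^{\Omega(n^2\log n)}$ is quoted in
\cite{ADKP} during a discussion of (\ref{T}), but is stated there for all
interior triple systems. We have not verified it for transitive systems and
do not use it; see Section \ref{SQ}.)

We count systems by adding one point at a time. An {\em extension} of a
transitive system $\chi$ on $V$ is a transitive system on $V\cup\{z\}$, with
$z$ a fixed new point, that agrees with $\chi$ on $V$. Let $e(n)$ be the
largest number of extensions of a transitive system on $n$ points.

\begin{thm}\label{ext}
For every $n\ge1$,
\[
n!\le e(n)\le n^{14n}.
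\]
\end{thm}

\noindent
Knuth's upper bound for CC systems also adds one element at a time, with only
exponentially many choices at each step. Theorem \ref{ext} shows that no such
bound holds for transitive systems.

An extension is described by a tournament on $V$. Roughly, we show that an
arc of this tournament can be predicted from the other arcs, at a total cost
of $O(n)$ bits over all $\binom n2$ arcs. The same holds on every subset of
$V$. So once we know the arcs meeting $i$ random vertices, a further arc costs
only $O(1/i)$ bits on average, and summing gives $O(n\log n)$.

The summation uses a decision tree averaged over random orderings of the
vertices, in the form given by Ilinca and Kahn \cite[Section 4]{IK}. Random
orderings were used for counting earlier by Radhakrishnan \cite{Rad}. The
passage from predicting one omitted coordinate to predicting from a random
sample is an idea of Haussler, Littlestone and Warmuth \cite{HLW}. The new
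ingredients are the prediction rule and the structural lemmas that bound its
cost.

Section \ref{SR} translates (\ref{I}) and (\ref{T}) into statements about
tournaments, and Section \ref{SP} gives the prediction rule. Theorems
\ref{ext} and \ref{main} are proved in Sections \ref{SE} and \ref{SM}, and
Section \ref{SQ} discusses what remains open.

\medskip\noindent
{\em Notation.}
We write $u\to v$ for an arc of the tournament under discussion, and $T[W]$
for the restriction of a tournament $T$ to $W$. If $u,v,w$ are consecutive
vertices of a directed cycle, the {\em turn} of the cycle at $v$ is
$\chi(u,v,w)$. Reversing the cycle negates all its turns.

\section{Reduction to tournaments}\label{SR}

Fix a transitive system $\chi$ on $V$. An extension of $\chi$ is determined by
the tournament on $V$ in which $u\to v$ if and only if $zuv$. For
$W\subseteq V$, let $\X(W)$ be the set of tournaments on $W$ that arise in this
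way from extensions of the restriction of $\chi$ to $W$. For $T\in\X(W)$ we
have the following.

\begin{enumerate}
\item[(a)] If $U\subseteq W$, then $T[U]\in\X(U)$.
\item[(b)] If $u\to v\to w\to u$, then $z\in\Delta uvw$, and hence
$\chi(u,v,w)=+1$.
\item[(c)] If $u\to v\to w$, $u\to w$ and $\chi(u,v,w)=-1$, then
$v\in\Delta zuw$.
\end{enumerate}

\noindent
Here (a) holds because the axioms pass to subsets, and (b) is (\ref{I}). For
(c), the three required statements are $zuv$, $uwv$ and $wzv$. These say,
respectively, that $u\to v$, that $\chi(u,v,w)=-1$ and that $v\to w$.

Our upper bounds use (\ref{T}) only through the next two lemmas.

\begin{lemma}\label{cycle}
A directed $4$-cycle in a member of $\X(W)$ has at most one negative turn.
Consequently no $4$-cycle is directed one way in one member of $\X(W)$ and the
opposite way in another.
\end{lemma}

\begin{proof}
Let the cycle be $a\to b\to c\to d\to a$. Rotating the names runs through all
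four orientations of the two diagonals, so we may assume $a\to c$ and
$b\to d$. Applying (b) to $a\to c\to d\to a$ and to $a\to b\to d\to a$, we
find that $z\in\Delta acd$ and that the turns at $d$ and $a$ are positive.

Suppose the turn at $b$ is negative. Then (c) gives $b\in\Delta acz$. By
(\ref{T}) we have $b\in\Delta acd$, and in particular $cdb$. So the turn at
$c$ is positive.

The second assertion follows, since a cycle and its reverse have four
negative turns between them.
\end{proof}

\begin{lemma}\label{path}
Let $a,b,c,d$ be distinct and $T,T'\in\X(\{a,b,c,d\})$. Suppose that
$a\to b\to c\to d$ in $T$, that $d\to c\to b\to a$ in $T'$, and that $T$ and
$T'$ agree on the pairs $ac$, $bd$ and $ad$. Then
\[
\chi(a,b,c)=\chi(b,c,d).
\]
\end{lemma}

\begin{proof}
Hypothesis and conclusion are both unchanged if we exchange $T$ with $T'$ and
reverse the order of $a,b,c,d$. So we may assume that $a\to d$ in both
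tournaments. Then $T'$ contains the directed cycle
\[
C:\quad d\to c\to b\to a\to d .
\]
There are two ways in which the conclusion might fail.

Suppose first that $\chi(a,b,c)=+1$ and $\chi(b,c,d)=-1$. Property (b) for
$T'$ forces $c\to a$, and (b) for $T$ forces $b\to d$. The turn of $C$ at $b$
is negative, so by Lemma \ref{cycle} its turn at $a$ is positive; that is,
$\chi(a,b,d)=-1$. Now work in the extension given by $T$. Applying (c) to
$a,b,d$ and to $b,c,d$ gives
\[
b\in\Delta dza \quad\mbox{and}\quad c\in\Delta dzb .
\]
By (\ref{T}), $c\in\Delta dza$. In particular $zac$, contradicting $c\to a$.

Suppose next that $\chi(a,b,c)=-1$ and $\chi(b,c,d)=+1$. Property (b) for $T$
forces $a\to c$, and (b) for $T'$ forces $d\to b$. The turn of $C$ at $c$ is
negative, so its turn at $d$ is positive; that is, $\chi(a,c,d)=-1$. In the
extension given by $T$, applying (c) to $a,c,d$ and to $a,b,c$ gives
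\[
c\in\Delta zad \quad\mbox{and}\quad b\in\Delta zac .
\]
By (\ref{T}), $b\in\Delta zad$. In particular $zbd$, contradicting $d\to b$.
\end{proof}

\section{Predicting an arc}\label{SP}

Throughout this section $W\subseteq V$ and $T\in\X(W)$. For distinct
$v,u\in W$, let $T^{vu}$ be the result of reversing the arc between $v$ and
$u$. Say the pair $vu$ is {\em free} in $T$ if $T^{vu}\in\X(W)$.

An arc that is not free is determined by the others. For a free arc we favour
the direction that it shares with more of the free arcs at one specified end.
Precisely, if $vu$ is free in $T$, set
\[
k(T,v,u)=
\begin{cases}
|\{x\in W: x\to v \mbox{ in $T$ and $vx$ is free in $T$}\}|
   &\mbox{if $u\to v$ in $T$,}\\
|\{x\in W: v\to x \mbox{ in $T$ and $vx$ is free in $T$}\}|
   &\mbox{if $v\to u$ in $T$.}
\end{cases}
\]
This is at least $1$, since $x=u$ is counted. Define
\[
p_W(T,v,u)=\frac{k(T,v,u)}{k(T,v,u)+k(T^{vu},v,u)}
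\]
if $vu$ is free in $T$, and $p_W(T,v,u)=1$ otherwise. Thus $0<p_W\le1$, and
\begin{equation}\label{sum1}
p_W(T,v,u)+p_W(T^{vu},v,u)=1\quad\mbox{whenever $vu$ is free in $T$.}
\end{equation}

The aim of this section is the following bound, in which the sum is over
ordered pairs of distinct elements of $W$.

\begin{thm}\label{cost}
For every $T\in\X(W)$,
\[
\sum_{(v,u)}\ln\frac1{p_W(T,v,u)}\le 14\,|W| .
\]
\end{thm}

Informally, the rule does badly at an arc only if reversing that arc leaves
many arcs at $v$ that point the new way and can be reversed in turn. Each of
these gives a reversible directed path of length two, and the lemmas of
Section \ref{SR} limit how such paths can meet.

Call an ordered triple $(u,v,w)$ of distinct elements of $W$ a {\em hinge} of
$T$ if the arcs on $uv$ and $vw$ form a directed path, and reversing both of
them gives a member of $\X(W)$. The hinge is {\em forward} if $u\to v\to w$
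and {\em backward} if $w\to v\to u$.

\begin{lemma}\label{hinge}
Let $\HH$ be a set of hinges of $T$, all forward or all backward. Suppose that
any two members of $\HH$ with the same middle term have the same first term.
Then $|\HH|\le 6|W|$.
\end{lemma}

\begin{proof}
Fix $w\in W$ and let $\HH_w$ consist of the members of $\HH$ with last term
$w$. We show that $|\HH_w|\le6$.

Let $(u,v,w)$ and $(u',v',w)$ be distinct members of $\HH_w$. By hypothesis
$v\ne v'$. Let $T_1,T_2\in\X(W)$ be obtained from $T$ by reversing,
respectively, the first and the second of these hinges. We first assert that
\begin{equation}\label{tails}
u\ne u' .
\end{equation}
Otherwise the two hinges are internally disjoint paths between $u$ and $w$,
running the same way in $T$. Their union is then a directed $4$-cycle in
$T_1$, and is the reverse of that cycle in $T_2$. This contradicts Lemma
\ref{cycle}.

We next assert that
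\begin{equation}\label{signs}
\{u,v\}\cap\{u',v'\}=\emptyset\ \Rightarrow\ \chi(u,v,w)=-\chi(u',v',w).
\end{equation}
In this case $U=\{u,v,w,v'\}$ has four elements and does not contain $u'$. So
$T_1[U]$ and $T_2[U]$ differ exactly on the pairs $uv$, $vw$ and $wv'$. In
$T_2$ these pairs form a directed path: it is $u\to v\to w\to v'$ if the
hinges are forward, and $v'\to w\to v\to u$ if they are backward. In $T_1$
they form the reverse path. By (a) and Lemma \ref{path},
\[
\chi(u,v,w)=\chi(v,w,v').
\]
Exchanging the two hinges gives $\chi(u',v',w)=\chi(v',w,v)$. Since
$\chi(v',w,v)=-\chi(v,w,v')$, we have (\ref{signs}).

Now divide $\HH_w$ into two classes according to the value of $\chi(u,v,w)$.
Within a class, the sets $\{u,v\}$ meet pairwise, by (\ref{signs}). On the
other hand, a vertex is the middle term of at most one member of $\HH_w$, and
by (\ref{tails}) it is the first term of at most one. So each of the sets
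$\{u,v\}$ meets at most two of the others. Each class therefore has at most
three members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cost}]
Only free pairs contribute to the sum. We first consider the terms $(v,u)$
with $u\to v$ in $T$. For $v\in W$ let
\[
A_v=\{u\in W: u\to v\mbox{ in $T$ and $vu$ is free in $T$}\},
\]
and for $u\in A_v$ let $h(u,v)$ be the number of $w$ for which $(u,v,w)$ is a
forward hinge of $T$.

Let $u\in A_v$. Then $k(T,v,u)=|A_v|$. The number $k(T^{vu},v,u)$ counts those
$x$ for which $v\to x$ in $T^{vu}$ and $vx$ is free in $T^{vu}$. One such $x$
is $u$, and the others are exactly those for which $(u,v,x)$ is a forward
hinge of $T$. Hence $k(T^{vu},v,u)=1+h(u,v)$.

For each $v$ with $A_v\neq\emptyset$, choose $u_v\in A_v$ to maximize
$h(u_v,v)$. Using $\ln(1+x)\le x$, we obtain
\begin{equation}\label{atv}
\sum_{u\in A_v}\ln\frac1{p_W(T,v,u)}
=\sum_{u\in A_v}\ln\Bigl(1+\frac{1+h(u,v)}{|A_v|}\Bigr)
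\le 1+h(u_v,v).
\end{equation}
The set of all forward hinges of the form $(u_v,v,w)$ satisfies the hypothesis
of Lemma \ref{hinge}, so $\sum_v h(u_v,v)\le 6|W|$. Summing (\ref{atv}) over
$v$ therefore gives at most $7|W|$.

The terms with $v\to u$ in $T$ are bounded by the same argument, with the
arrows reversed and backward hinges in place of forward ones. They also
contribute at most $7|W|$.
\end{proof}

\section{Counting extensions}\label{SE}

\begin{proof}[Proof of Theorem \ref{ext}]
We begin with the upper bound. Let $\chi$ be a transitive system on $V$, with
$|V|=n\ge 2$, and set $\X=\X(V)$. We may assume $\X\ne\emptyset$.

Given an ordering $\sigma=(v_1,\ldots,v_n)$ of $V$, set
\[
W_{ij}=\{v_1,\ldots,v_i\}\cup\{v_j\}\qquad(1\le i<j\le n),
\]
and for $T\in\X$ set
\[
q_\sigma(T)=\prod_{i<j}p_{W_{ij}}\bigl(T[W_{ij}],v_i,v_j\bigr).
\]
The factors are defined because of (a). We assert that
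\begin{equation}\label{kraft}
\sum_{T\in\X}q_\sigma(T)\le1 .
\end{equation}

To see this, reveal the arcs on the pairs $v_iv_j$ in lexicographic order of
$(i,j)$. This gives a decision tree whose leaves are the members of $\X$. When
we reach $(i,j)$, every other pair in $W_{ij}$ has already been revealed,
since it meets $\{v_1,\ldots,v_{i-1}\}$. So the $(i,j)$ factor of
$q_\sigma(T)$ depends only on the edge of the tree taken at this step, and we
regard it as the weight of that edge. If a node has two children, they give
two members of $\X(W_{ij})$ that differ only on $v_iv_j$, and by (\ref{sum1})
the two weights sum to $1$. If it has one child, the weight is at most $1$.
Since $q_\sigma(T)$ is the product of the weights on the path to $T$, this
proves (\ref{kraft}).

By (\ref{kraft}) and the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
\ln|\X|\le\frac1{|\X|}\sum_{T\in\X}\ln\frac1{q_\sigma(T)}
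\qquad\mbox{for every $\sigma$.}
\end{equation}

Now fix $T\in\X$ and choose $\sigma$ uniformly at random. Conditioned on the
set $W_{ij}$, which has size $i+1$, the pair $(v_i,v_j)$ is uniform among the
$(i+1)i$ ordered pairs of distinct elements of that set. So Theorem \ref{cost}
gives
\[
\E\,\ln\frac1{p_{W_{ij}}(T[W_{ij}],v_i,v_j)}\le\frac{14(i+1)}{(i+1)i}
=\frac{14}{i},
\]
and therefore
\[
\E\,\ln\frac1{q_\sigma(T)}\le14\sum_{i=1}^{n-1}\frac{n-i}{i}
=14n\sum_{i=2}^n\frac1i\le14n\ln n .
\]
Averaging (\ref{amgm}) over $\sigma$ yields $|\X|\le n^{14n}$.

\medskip
For the lower bound, let $\chi$ be the counterclockwise relation on the vertex
set $V$ of a convex $n$-gon. Here no point of $V$ lies in a triangle of points
of $V$. Also, for each $p\in V$, the relation $puv$ is a linear order on
$V\setminus\{p\}$. Take any linear order $\prec$ on $V$, and declare $zuv$
when $u\prec v$. We check that this gives an extension. Note that $z$ lies in
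no triangle, since $\prec$ has no cycles.

If (\ref{I}) fails at $p,q,r,t$, then $pqt$, $qrt$, $rpt$ and $prq$ all hold.
These imply $p\in\Delta qtr$ and, by cyclic symmetry, that each of the four
points lies in a triangle formed by the other three. This is impossible
whether or not $z$ is one of the four.

Now suppose $s\in\Delta pqr$ and $t\in\Delta pqs$. We have $t\neq r$, since
$qrs$ and $qst$. Both $\{p,q,r,s\}$ and $\{p,q,s,t\}$ must contain $z$, and
$z\ne s$, so $z\in\{p,q\}$. Thus $r,s,t\in V$, and each of the relations $puv$
and $quv$ is a linear order on $\{r,s,t\}$. From $qrs$ and $qst$ we get $qrt$.
From $pts$ and $psr$ we get $ptr$, that is, $rpt$. Together with $pqt$, these
say that $t\in\Delta pqr$.

So each of the $n!$ linear orders gives an extension.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{SM}

A transitive system on $m+1$ points is an extension of its restriction to the
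first $m$ points, so $f(m+1)\le e(m)f(m)$. Since $f(1)=1$, Theorem \ref{ext}
gives
\[
f(n)\le\prod_{m=1}^{n-1}m^{14m}\le n^{14\binom n2}\le n^{7n^2}.
\]

A lower bound $2^{\Omega(n^2)}$ already follows from the count of CC systems.
For the explicit bound we orient triples by majority in a tournament, a
construction for which we claim no novelty. Given a tournament $S$ on $n$
points, put $S(u,v)=+1$ if $u\to v$ and $S(u,v)=-1$ if $v\to u$. Put
\[
\delta S(p,q,r)=S(p,q)+S(q,r)+S(r,p)\in\{\pm1,\pm3\},
\]
and let $\chi_S$ be the sign of $\delta S$. We have the identity
\[
\delta S(p,q,r)=\delta S(p,q,t)+\delta S(q,r,t)+\delta S(r,p,t).
\]
If $t\in\Delta pqr$ in $\chi_S$, each term on the right is at least $1$. So
each equals $1$, and $\delta S(p,q,r)=3$. This proves (\ref{I}). It also shows
that the hypothesis of (\ref{T}) never holds, since $s\in\Delta pqr$ forces
$\delta S(p,q,s)=1$ while $t\in\Delta pqs$ forces $\delta S(p,q,s)=3$. Thus
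$\chi_S$ is a transitive system.

Finally, $S$ is determined by $\chi_S$ and its out-degrees. For suppose $S$
and $S'$ agree in both, and let $D$ consist of the arcs of $S$ that are
reversed in $S'$. Since $\delta S$ and $\delta S'$ have the same sign on every
triple, they differ by at most $2$. Hence $u\to v\to w$ in $D$ forces $u\to w$
in $D$, so $D$ is acyclic. But every vertex has equal in-degree and out-degree
in $D$, so $D$ is empty. There are at most $n^n$ sequences of out-degrees, and
therefore $f(n)\ge n^{-n}2^{\binom n2}$. \qed

\section{Questions}\label{SQ}

The main remaining problem is the logarithmic gap in Theorem \ref{main}.

\begin{question}
Is $f(n)=2^{O(n^2)}$?
\end{question}

\noindent
By Theorem \ref{ext}, a positive answer cannot come from a worst-case bound on
the number of extensions. In the other direction, one might try to iterate the
construction in Section \ref{SE}. Adding a point by an arbitrary linear order
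always preserves (\ref{I}), by the argument given there, and this produces
$2^{\Omega(n^2\log n)}$ interior triple systems. But two such steps can
destroy (\ref{T}). Start with points $1,2,3$ and $\chi(1,2,3)=+1$. Add $y$ by
the order $3\prec2\prec1$, and then $z$ by the order $y\prec1\prec3\prec2$.
Then $1\in\Delta y3z$ and $2\in\Delta y31$, but $2\notin\Delta y3z$.

We have not tried to optimize the constant $14$, and the lower bound in
Theorem \ref{ext} may be closer to the truth.

\begin{question}
Is $e(n)=n^{(1+o(1))n}$?
\end{question}

\end{document}
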